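# The Price of Space Safety in Closure Layout

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat closure copies its free variables. A linked closure shares them, but may keep dead data alive. Compilers that promise to preserve space complexity therefore copy, and one evaluation step can then take time linear in the size $n$ of the program. We determine what this promise must cost. Every program has a safe-for-space layout, built from immutable blocks of at most $W$ fields, that takes $O(\sqrt n/\log W)$ instructions per step, and this is optimal for all $2\le W\le n$. With blocks of any width and with mutation, the optimal overhead is $\Theta(\sqrt n/\log n)$, both in time and in space relative to linked closures. The lower bounds use no complexity assumption. They hold for separately compiled code under a collector that retains whatever is reachable.

**Keywords:** closures, data layout, safety for space, abstract machines, lower bounds

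## 1 Introduction

In DeYoung and Pfenning's type theory SNAX [10], a type decides how its values are placed in memory. Products and sums are flat, and the shift ${\downarrow}A$ marks a pointer. Functions are the exception. Their sample layout gives each function one word, and their semantics captures variables by substitution, so the time and space spent on closures go uncounted. They leave the representation of closures to future work.

The two classical representations fail in opposite ways. A *linked* closure [13] points to the chain of all bindings in scope. It is built in constant time, but it retains variables that its body never mentions, which can change the asymptotic space usage of a program. A *flat* closure [6] holds exactly the free variables of its body. It is *safe for space* in Appel's sense [4], but building it can take time proportional to the size $n$ of the program. Shao and Appel [19] showed how to recover some sharing safely. This leaves a basic question: can a safe layout run every step in constant, or even polylogarithmic, time?

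We show that it cannot, and also that linear time is unnecessary. The optimal worst-case cost of one step is as follows.

| Blocks available to a safe layout | Optimal cost per step |
|---|---|
| Immutable, two fields | $\Theta(\sqrt n)$ |
| Immutable, at most $W$ fields, $2\le W\le n$ | $\Theta(\sqrt n/\log W)$ |
| Mutable, any width | $\Theta(\sqrt n/\log n)$ |

For a fixed program these costs are constants, and the table says how the constant must grow with the program. It also measures what flat data layout is worth for this task: blocks of width $W$ save a factor of exactly $\Theta(\log W)$.

The upper bound comes from indexing an environment by the places where variables are *used*. A subterm occupies an interval of the program text, so discarding dead variables amounts to restricting to an interval. For the lower bound, safety forces the heap to record, as a reachability relation, which closure captures which variable. A procedure of size $k^2$ can demand an arbitrary $k\times k$ relation in $O(k)$ steps.

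The paper contributes:

- a safe layout with static shapes whose operations take $O(\sqrt n/\log W)$ instructions in the worst case (Section 3);
- matching lower bounds, which hold even when costs are amortized and all computation on non-pointer data is free (Section 4); and
- the tight bound $\Theta(\sqrt n/\log n)$ on the extra space that a safe layout may need, compared with linked closures (Sections 3 and 4).

Section 5 discusses earlier work. The appendices prove the supporting lemmas. Logarithms are to base 2.

## 2 Environments and their layouts

We take SAX [11], the language underlying SNAX, as the source language. A cut $x\leftarrow P;\,Q$ allocates a cell and starts two threads. Other processes read cells, write cells, or call procedures. A function is a stored continuation $\langle x,z\rangle\Rightarrow P$. Only the binding structure matters below, so the results apply equally to environment machines for the call-by-value and call-by-need $\lambda$-calculi.

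**Programs.** A program is a syntax tree with $n$ nodes. By splitting constructs into short chains, we may assume that each node uses one variable, binds one variable, or does neither. A binder has one child, and distinct binders bind distinct variables. Destinations count as variables. Nothing is bound above a procedure definition.

Number the nodes in preorder and call these numbers *positions*. The subtree at $v$ is then an interval $I_v$ of positions. Write $U(S)$ for the set of variables used at the positions in $S$. A variable is *free at $v$* if it is bound strictly above $v$ and belongs to $U(I_v)$.

**Reference semantics.** An *environment at $v$* maps the variables free at $v$ to addresses. A thread or closure is a node paired with an environment. There are two operations on environments.

- A *lookup* at $v$ returns the address of the variable used at $v$.
- A *descent* from $v$ to a child $u$ produces the environment at $u$. If $v$ is a binder, the descent is given the address to be bound. Variables that are not free at $u$ are discarded.

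The old environment must remain usable after a descent, since a closure may be applied many times.

A *step* is a lookup, a descent, or a constant-size operation on a cell. Each SAX transition takes $O(1)$ steps, plus $O(1)$ for each argument of a call. The *live size* of a state counts its threads and the cells reachable from them, where a thread or closure reaches exactly the addresses in its environment. We ignore scheduling, which is the same for all layouts.

**The target machine.** The machine has a constant number $R$ of pointer registers and a heap of blocks. A block has a header, holding a tag or code label, and at most $W$ pointer fields. Apart from control flow, an instruction does one of the following:

- moves or clears a register;
- loads or stores a field;
- allocates a block with null fields.

Allocation costs the size of the block, and every other instruction costs 1. A flat SNAX tuple is such a block, and a projection is a field offset. Code is *immutable* if each routine or call stores only into blocks that it has itself allocated.

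The *space* in use is the total size of the blocks reachable from the registers. The collector frees everything else. It is not charged for, and the program cannot observe it.

**Safety and overhead.** An implementation is *safe for space* if its peak space is at most $C$ times the peak live size. The constant $C$ may depend on the program, but not on its input or its clients. An implementation has *overhead* $\tau$ if it performs any $T$ steps at cost at most $\tau T$ plus a constant that depends on the program.

*Example.* Consider the function

$$\lambda\,\mathit{big}.\ \mathsf{let}\ y=\mathsf{length}\ \mathit{big}\ \mathsf{in}\ \lambda().\,y .$$

Apply it to $m$ fresh lists of length $N$, one after another, and keep the results. The peak live size is $O(N+m)$.

In the *linked layout*, executing a binder adds one cell to a chain, and other descents do nothing. Every result retains its list, so the space is $\Omega(mN)$.

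The flat layout avoids this leak but has overhead $\Theta(n)$. To see this, repeatedly apply a closure with $\Theta(n)$ free variables whose body builds a closure over all but one of them.

## 3 A safe layout with square-root overhead

### 3.1 Indexing environments by uses

We begin with a simple layout of overhead $O(\sqrt n)$. Let $r$ be the least power of two with $r^2\ge n$. Cut the positions $0,\dots,r^2-1$ into $r$ *segments* of length $r$.

The environment at $v$ has one list for each segment $B$ that meets $I_v$. This list holds the addresses of the variables that are bound above $v$ and belong to $U(B\cap I_v)$. The environment thus reaches exactly the addresses of the free variables. There are at most $r$ lists, each of length at most $r$.

Now descend to a child $u$. Segments that miss $I_u$ are dropped. Segments contained in $I_u$ keep their lists, which are shared with the old environment. At most two segments remain, one at each end of $I_u$, and their lists are filtered. If $v$ is a binder, the new address is pushed onto every list whose part of $I_u$ uses it.

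All of this costs $O(r)$, as does a lookup. An environment may hold $\Theta(n)$ addresses, but a step touches only $O(\sqrt n)$ of them.

### 3.2 Using wide blocks

Wide blocks let us move several addresses at once without giving up safety. The *pack* for a set $X$ of variables is defined as follows:

- if $X$ is empty, it is null;
- if $X$ is a singleton, it is the address itself;
- otherwise, it is a block with one field for each nonempty proper subset $Y\subset X$, pointing to the pack for $Y$.

A pack reaches exactly the addresses of its variables. Restricting it to any subset takes at most one load.

*Example.* If $x,y,z$ hold addresses of type $D$, their packs have the SNAX types

$$\mathit{pack}_2={\downarrow}(D\times D),\qquad \mathit{pack}_3={\downarrow}(D\times D\times D\times \mathit{pack}_2\times\mathit{pack}_2\times\mathit{pack}_2).$$

Packs can hold about $\log W$ variables, which suggests a saving of that factor. Two obstacles remain. First, the variables that reach a given segment may be bound far apart, so we batch variables according to how often they are used. Second, the cost of a batch cannot be amortized, because a closure may resume repeatedly just before an expensive operation. We therefore spread that cost over later binders on a fixed schedule.

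### 3.3 Details of the layout

Fix $2\le W\le n$ and put $J=\lceil 2\log\log n\rceil$. We assume $n$ is large enough that $2^J\le r$. Smaller programs can use a plain list of their free variables.

**Classes.** A variable with $c$ uses is

- in *class* $0$ if $c>r/2$;
- in *class* $j$, for $1\le j\le J$, if $r/2^{j+1}<c\le r/2^j$;
- *light* otherwise.

An environment is a list of $J+2$ components, one for each class and one for the light variables.

**Pruned trees.** Each component contains a complete binary tree whose leaves are consecutive ranges of positions. At $v$ we keep only the tree nodes whose ranges meet $I_v$. Such a node is *interior* if its range is contained in $I_v$, and *boundary* otherwise. Each level has at most two boundary nodes. Subtrees with no content are null.

**Light variables.** Here the leaves are single positions. At $v$, the leaf $p$ holds the address of the variable used at $p$, provided that variable is light and bound above $v$.

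A descent to $u$ copies the boundary nodes for $I_u$. If it binds a light variable, it also fills that variable's leaves, copying the paths above them.

**Class $j$.** Here the leaves are $2^jr$ segments, each of length $r/2^j$. Put

$$g=\max\left\{1,\left\lfloor\frac{\log W}{8(2j+3)}\right\rfloor\right\},\qquad \beta=4^jg .$$

Along each path from the root, group the variables of class $j$, in binding order, into consecutive *batches* of $\beta$.

For a complete batch $Z$ and a segment $B$, cut $Z\cap U(B)$ into as few parts as possible of size at most $g$. Use one empty part if the set is empty. Each part $X$ gives an *item* $(B,X)$.

List the items of $Z$ in order of segment, and divide this list as evenly as possible into $\beta$ consecutive *installments*. The $i$th installment of $Z$ is *posted* by the $i$th binder of the following batch.

A variable is *recent* at $v$ if it lies in the last complete batch above $v$ or in the incomplete batch after it. The component at $v$ has two parts.

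1. A *table* holds the packs for all sets of at most $g$ recent variables that are free at $v$. It is indexed by a balanced tree with at most $W$ children per node.
2. The *pruned tree* has a list at each leaf $B$. For every item $(B,X)$ posted strictly above $v$, this list holds the pack for $X\cap U(B\cap I_v)$.

A descent from $v$ to $u$ proceeds as follows.

- **(D1)** Copy the boundary nodes for $I_u$, dropping children that miss $I_u$. At each boundary leaf, rebuild the list, restricting every pack to the variables in $U(B\cap I_u)$.
- **(D2)** If $v$ posts an installment, take each of its items $(B,X)$ for which $B$ meets $I_u$. Fetch the pack for $X\cap U(B\cap I_u)$ from the old table and push it onto the list of $B$. Copy the tree nodes above the changed lists.
- **(D3)** Build the table for $u$ from scratch.

Every node has a unique path leading to it, so the shape of its environment is known statically. That shape is a SNAX type built from $\times$, $1$, ${\downarrow}$ and the types of the variables. A closure is a code label together with a pointer to a value of this type.

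### 3.4 Safety and cost of the layout

**Theorem 3.1 (Upper bound).** *For every program of size $n$ and every $2\le W\le n$, the layout above has the following properties.*

1. *Every lookup and descent is immutable straight-line code of cost $O(\sqrt n/\log W)$. It uses a constant number of registers and blocks of at most $W$ fields.*
2. *The representation of an environment has size $O(n^{3/2})$ and reaches exactly the addresses in that environment. The layout is therefore safe for space.*
3. *After every step, the space in use is $O(\sqrt n/\log W)$ times that of the linked layout.*

*Proof.* Part 1 is Lemma A.3, and exact reachability is Lemma A.2. An environment is produced by at most $n$ descents, so part 1 bounds its size. Hence precisely the live cells are reachable, and each thread or closure adds $O(n^{3/2})$ space. This proves part 2. Part 3 is Lemma A.4. ∎

The generated code has total size $O(n^{3/2})$, whereas flat closure conversion can produce quadratic code.

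The construction also shows that the square root is a cost of contraction, that is, of using a variable many times. If every variable has at most $c\ge1$ uses, we may treat them all as light and obtain overhead $O(c\log n)$.

## 4 Lower bounds

### 4.1 A hard procedure

Let $M$ be a $k\times k$ Boolean matrix and $D$ an abstract type. Define

$$P_M=\lambda(x_1,\dots,x_k).\ (f_1,\dots,f_k),\qquad f_i=\lambda().\ [\,x_j : M_{ij}=1\,],$$

where each $x_j$ has type $D$ and the body of $f_i$ is an explicit list. In SAX, $P_M$ reads its argument tuple, performs the $k$ cuts

$$f_i\leftarrow \mathsf{write}\ f_i\ (\langle u,z\rangle\Rightarrow L_i),$$

and writes its result tuple. Here $L_i$ writes the list for $f_i$ to $z$.

The procedure has size $O(k^2)$. A call takes only $O(k)$ steps, because the bodies $L_i$ are not run. We call values of type $D$ *objects*, and say that $f_i$ *captures* $x_j$ if $M_{ij}=1$.

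An *implementation* of $P_M$ is deterministic code for the target machine that is compiled separately from its clients. Precisely, we assume the following.

- It receives its objects and returns pointers to its closures by a convention that depends only on the type of $P_M$.
- It handles objects through pointers and cannot observe their contents or sizes.
- It cannot observe the collector, nor which closures the client has kept.

Nothing else is restricted. The code may depend on $M$ in any way, keep state between calls, and share structure among closures. It need not follow the source step by step. All computation on non-pointer data is free.

### 4.2 The cost of safety

**Theorem 4.1 (Lower bound).** *Fix $R$ and $W\ge2$, and let $k$ be sufficiently large. All but at most $2^{k^2/2+1}$ of the $2^{k^2}$ matrices $M$ have the following property. For every safe implementation of $P_M$ there is a constant $c_0$ such that, for all $m$, a sequence of $m$ calls on fresh objects satisfies these bounds.*

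1. *With blocks of any width and with mutation, the returned closures reach at least*
$$(m-c_0)\,\frac{k^2}{10\log k}$$
*non-null fields, and at least that many stores are executed.*
2. *If the implementation is immutable and uses $R$ registers and blocks of at most $W$ fields, it executes at least*
$$(m-c_0)\,\frac{k^2}{2\log(5R^2W)}$$
*instructions.*

*Proof.* Exclude the matrices counted in Lemmas B.2 and B.3. Consider the heap after $m$ calls, with all results kept. Say that an object *leaks* if it is reachable from the implementation's own registers, or from a returned closure that does not capture it. A call is *clean* if none of its objects leaks. By Lemma B.1, the number of calls that are not clean is bounded by a constant independent of $m$.

In a clean call, $x_j$ is reachable from $f_i$ exactly when $M_{ij}=1$. One direction is the absence of leaks. For the other, the client may keep only $f_i$ and apply it later, so every captured object must survive. The implementation's own registers do not keep it alive.

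For part 1, let $E_t$ be the set of fields on paths from the closures of a clean call $t$ to the objects of that call. These fields form a network for $M$, so Lemma B.2 gives $|E_t|>k^2/(10\log k)$.

The sets $E_t$ are disjoint. A field in both $E_t$ and $E_{t'}$ would give a path from a closure of call $t$ to an object of call $t'$, which is a leak. Every non-null field was written by a store, apart from those in the finite initial heap, which we absorb into $c_0$.

For part 2, the paths from a call's closures to its objects are fixed when the call returns. Lemma B.3 therefore applies to each clean call. ∎

**Corollary 4.2.** *Consider safe, separately compiled implementations, in the worst case over programs of size $n$, with a sufficiently large constant number of registers.*

1. *With immutable blocks of at most $W$ fields, where $2\le W\le n$, the optimal overhead is $\Theta(\sqrt n/\log W)$.*
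2. *With mutable blocks of any width, the optimal overhead is $\Theta(\sqrt n/\log n)$.*
3. *With mutable blocks of any width, the optimal ratio of space to that of the linked layout is $\Theta(\sqrt n/\log n)$.*

*Proof.* The upper bounds are Theorem 3.1, with $W=n$ for parts 2 and 3. That layout depends only on the code being compiled.

For the lower bounds, choose $k=\Theta(\sqrt n)$ so that $P_M$ has size at most $n$. Consider a client that makes $m$ calls on objects of constant size and keeps the results. The run takes $O(mk)$ steps, and the linked layout uses $O(mk)$ space. Apply Theorem 4.1 and let $m$ grow. ∎

The assumption about the collector matters. A collector could read a static mask attached to each closure and follow only the selected fields of a shared frame. Theorem 4.1 does not cover such a collector, although Lemma B.2 still bounds the size of the graph that it traverses. Nor does the theorem cover weak pointers, finalizers, or a whole-program compiler that sees when clients drop their closures.

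## 5 Related work

Appel [4] formulated safety for space, and Shao and Appel [19] designed the safely linked closures of SML/NJ. Their algorithm shares records among closures when doing so is safe. Theorem 4.1 limits what any sharing strategy of this kind can achieve. Clinger [7] showed that flat and linked closures are incomparable in space. Corollary 4.2 gives the exact worst-case loss, relative to linked closures, of the best safe layout. Paraskevopoulou and Appel [17] proved flat closure conversion safe for time and space. Minamide, Morrisett and Harper [15] showed how to give types to closure environments.

Work on abstract machines studies the same dependence on program size. Accattoli and Barras [1] obtain logarithmic overhead with shared environments that are not trimmed. Accattoli, Dal Lago and Vanoni [2] give up the sharing of environments to obtain a machine that is reasonable for space. Accattoli et al. [3] analyse flat closure conversion, including its effect on code size. We know of no earlier safe layout with sublinear worst-case overhead, and of no earlier lower bound that covers all safe layouts.

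Several ingredients of our proofs are classical. Graphs with prescribed reachability are called rectifier networks. The counting argument in Lemma B.2 and the idea of tabulating small subsets go back to Lupanov [14]; see also Pippenger [18], Jukna and Sergeev [12], and the "Four Russians" method [5]. Path copying is a standard technique for persistence [9], and spreading a batch over later operations is a standard way to remove amortization [16]. Chazelle [8] proved pointer-machine lower bounds for a related reporting problem.

The new parts are the reduction from asymptotic space safety to exact reachability, the indexing of environments by uses, and the packs and posting schedule. Together they give the tight bound at every step of every program.

## 6 Conclusion

Functions can be given static SNAX layouts that are safe for space and take $O(\sqrt n/\log W)$ instructions per step. Under separate compilation and an ordinary collector, no immutable layout of that width does better. Mutation and unlimited width cannot reduce the cost below $\Theta(\sqrt n/\log n)$.

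Two questions remain. One is to find the best tradeoff between time and space for collectors that consult the program. The other is how closely a compiler can approach the best safe layout for a particular program.

## Appendix A. Properties of the layout

Statements about a class refer to a fixed $j$, with its parameters $g$ and $\beta$. Put $t_j=2^{(2j+3)g}$.

**Lemma A.1.**

1. *An installment has at most $2r/(2^jg)+1$ items, and its segments are consecutive.*
2. *Each list has at most $3r/(2^jg)$ entries.*
3. *A table has at most $t_j$ entries, each accessible with $O(1+(j+1)/\log W)$ loads. Moreover, $t_j=O(n^{1/8})$, and every pack has at most $W$ fields.*

*Proof.* (1) For $j=0$ we have $\beta=g$, so a batch has one item per segment and $r$ items in all. For $j\ge1$, the variables of a batch $Z$ have at most $\beta r/2^j$ uses in total. The number of items is therefore at most

$$\sum_B\left(1+\frac{|Z\cap U(B)|}{g}\right)\le 2^jr+\frac{\beta r}{2^jg}=2^{j+1}r .$$

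Dividing by $\beta=4^jg$ and rounding up gives the bound. Every segment has an item, so consecutive items cover consecutive segments.

(2) There are at most $r^2$ uses altogether, so class $j$ has fewer than $2^{j+1}r$ variables. A path therefore has at most $2^{j+1}r/\beta$ complete batches. These batches are disjoint, and $|U(B)|\le r/2^j$. Hence the list of $B$ has length at most

$$\sum_Z\left(1+\frac{|Z\cap U(B)|}{g}\right)\le\frac{2^{j+1}r}{\beta}+\frac{r}{2^jg}=\frac{3r}{2^jg}.$$

(3) At most $2\beta$ variables are recent. The number of their subsets of size at most $g$ is at most

$$(2e\beta/g)^g=(2e\cdot4^j)^g\le t_j .$$

By the definition of $g$,

$$\log t_j\le\max\{2j+3,\ (\log W)/8\}.$$

This bounds the depth $\lceil\log t_j/\log W\rceil$ of the index. It also gives $t_j=O(n^{1/8})$, since $W\le n$ and $2^{2J+3}=O(\log^4n)$. Packs are blocks only when $g\ge2$, and then they have fewer than $2^g\le W$ fields. ∎

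**Lemma A.2.** *A descent produces the representation specified in Section 3.3. The representation at $v$ reaches exactly the addresses of the variables free at $v$.*

*Proof.* The claims are immediate for light variables. Consider class $j$ and a descent from $v$ to $u$.

If a segment $B$ is contained in $I_u$, then $B\cap I_u=B\cap I_v$, so its existing list is still correct. Step (D1) corrects the lists of the other segments that meet $I_u$.

If $v$ posts an installment, the batch being posted is the last complete batch above $v$. The variables in $X\cap U(B\cap I_u)$ are thus recent and free at $v$, and there are at most $g$ of them. Step (D2) therefore finds their pack in the old table.

A variable that is recent and free at $u$ is either bound by $v$ or is recent and free at $v$. So (D3) has every address that it needs.

For reachability, every stored pack involves only variables that are bound above $v$ and used in $I_v$. Conversely, let $x$ be a variable of class $j$ that is free at $v$. If $x$ is recent, it is in the table. Otherwise, the batch after that of $x$ is complete, so all installments of the batch of $x$ have been posted. Then $x$ occurs in the list of every segment $B$ with $x\in U(B\cap I_v)$, and there is at least one such segment. ∎

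**Lemma A.3.** *Lookups and descents are immutable straight-line code of cost $O(\sqrt n/\log W)$, using a constant number of registers.*

*Proof.* All shapes are static, so no tests are needed. Intermediate results of a traversal can be kept on a linked stack at constant cost per operation, so a constant number of registers suffices. Old blocks are never modified.

*Class $j$.* Step (D1) copies $O(\log n)$ tree nodes and at most two lists, with at most one load to restrict each pack.

Step (D2) makes one table access per item. It changes a consecutive range of leaves. A range of $\ell$ leaves has $O(\ell+\log n)$ ancestors, which can be copied in one traversal.

Step (D3) builds the packs in order of size, and then the index. There are $O(t_j2^g)\le O(t_j^2)$ fields to fill. The content of each can be found by scanning a work list of length $O(t_j)$. The total cost is $O(t_j^3)=O(n^{3/8})$.

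By the proof of Lemma A.2, a lookup at $v$ either accesses the table or scans the list of the segment containing $v$.

Lemma A.1 now bounds the cost for class $j$ by

$$O\!\left(\frac{r}{2^jg}\left(1+\frac{j+1}{\log W}\right)+n^{3/8}\right).$$

Since $g\ge1$ and $g\ge\log W/(16(2j+3))$, this is

$$O\!\left(\frac{j+1}{2^j}\cdot\frac{r}{\log W}+n^{3/8}\right).$$

The series $\sum_j (j+1)/2^j$ converges. Summing over $j\le J$ therefore gives

$$O\!\left(r/\log W+n^{3/8}\log\log n\right)=O(\sqrt n/\log W).$$

*Light variables.* A light variable has at most $r/2^{J+1}=O(r/\log^2n)$ uses, and filling each leaf costs $O(\log n)$. Pruning and lookup each cost $O(\log n)$. The total is $O(\sqrt n/\log n)$, which is within the bound because $W\le n$. ∎

**Lemma A.4.** *After every step, the space in use is $O(\sqrt n/\log W)$ times that of the linked layout.*

*Proof.* Call a block *temporary* if it is one of the following:

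- part of the list of components, or the record joining a table to its tree;
- part of a table, including its packs;
- a boundary tree node, or a list cell at a boundary leaf.

A descent allocates other lasting blocks only when it passes a binder.

A range that is not contained in $I_v$ is not contained in $I_u$ for any child $u$. The next descent therefore drops or replaces every temporary block. The only exception is that a binder may retain packs from the old table by posting them.

It follows that each block of an environment was allocated by one of three descents in its history: the last descent, a descent through a binder, or the descent just before a binder.

Charge blocks of the first kind to the thread or closure that holds the environment. Charge the others to that execution of the binder. In the linked layout, this execution created a chain cell that is reachable from the same thread or closure.

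By Lemma A.2, every program cell reachable in our layout is also reachable in the linked layout. By Lemma A.3, each thread, closure and chain cell receives a charge of $O(\sqrt n/\log W)$. ∎

## Appendix B. Lemmas for the lower bounds

**Lemma B.1.** *Suppose an implementation of $P_M$ is safe with constant $C$. After any number $m$ of calls on fresh objects, at most $3C$ calls are not clean.*

*Proof.* For each call $t$ that is not clean, choose a leaking object $o_t$ and a witness $c_t$. The witness is either the implementation's registers or a closure that reaches $o_t$ without capturing it.

Form a graph on these calls, with an edge from $t$ to $t'\ne t$ if $c_t$ is a closure returned by $t'$. Every vertex has out-degree at most one, so the graph is 3-colourable. Let $T$ be an independent set containing at least a third of these calls.

Now consider another client that makes the same $m$ calls. It gives $o_t$ size $N$ for each $t\in T$, and gives all other objects constant size. After each call, it keeps only those closures that are witnesses for members of $T$.

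No kept closure captures any $o_t$ with $t\in T$. Indeed, the witness $c_t$ comes either from a call outside $T$ or from call $t$ itself, and in the latter case it does not capture $o_t$. So at most one large object is live at a time, and the peak live size is $N+O(mk)$.

The implementation cannot distinguish this client from the original one, so it creates the same blocks and pointers. Collection makes no difference, since an unreachable block never becomes reachable again. At the end, all the objects $o_t$ with $t\in T$ are reachable. Safety gives

$$|T|\,N\le C\,\bigl(N+O(mk)\bigr).$$

Letting $N$ grow yields $|T|\le C$. ∎

A *network for $M$* is a directed graph with $k$ designated sources and $k$ distinct sinks, such that source $i$ reaches sink $j$ exactly when $M_{ij}=1$. The sources need not be distinct.

**Lemma B.2.** *For sufficiently large $k$, at most $2^{k^2/2}$ matrices have a network with at most $k^2/(10\log k)$ edges.*

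*Proof.* Put $q=\lfloor k^2/(10\log k)\rfloor$. After deleting isolated vertices that are not designated, such a network has at most $2q+2k\le k^2$ vertices. Number them with the sinks first, and pad with loops to obtain exactly $q$ edges. The network is then described by $2q+k$ vertex numbers. The logarithm of the number of descriptions is at most

$$2(2q+k)\log k\le \tfrac25k^2+2k\log k\le k^2/2 .$$

Each description determines one matrix. ∎

**Lemma B.3.** *Fix $R$ and $W\ge2$. Consider immutable calls on fresh objects that execute at most $k^2/(2\log(5R^2W))$ pointer instructions. Over all implementations and all prior heaps, at most $2^{k^2/2}$ matrices arise as the reachability relation from the returned closures to the objects.*

*Proof.* Record the sequence of moves, clears, loads, stores and allocations that a call executes, with their register names, offsets and widths. There are at most

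$$R^2+R+2R^2W+R(W+1)<5R^2W$$

different instructions. Hence there are at most $(5R^2W)^q$ sequences of length at most $q$. It suffices to show that the sequence determines the reachability relation.

Call a block *old* if it existed before the client created this call's objects and argument tuple. No old block reaches these objects when the call begins. By immutability, none does afterwards.

Execute the sequence symbolically. Treat null and all pointers to old blocks as a single value $\bot$, so that a load through $\bot$ gives $\bot$. The initial registers and the argument tuple are then fixed by the calling convention. Every store goes to a block allocated earlier in the sequence.

By induction on the sequence, it determines the symbolic contents of all registers and all new blocks. It therefore determines which objects each returned closure reaches. ∎
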